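\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title{Sharp Instability Bound for Non-Fermi-Liquid Fixed Points of Quantum Impurities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $N$ channels of massless free fermions with an arbitrary unitary conformal boundary condition which conserves charge and has discrete spectrum. If the boundary scatters inelastically, we prove that it carries a neutral operator of dimension at most $1-2/N$. The topological Kondo fixed point attains this bound for $N=3$ and for all even $N\ge4$, and equality forces its scattering rule. Without charge conservation we still obtain an explicit bound below $1$. Hence Fermi liquids are the only stable fixed points.
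\end{abstract}

\section{Introduction}

Nozi\`eres \cite{no} explained the low temperature behavior of the Kondo model by a fixed point at which electrons at the Fermi level merely acquire a phase shift. With Blandin \cite{nb} he found that an overscreened impurity is not such a Fermi liquid, but that it becomes one as soon as the channels are coupled unequally. Affleck and Ludwig \cite{al} identified both kinds of fixed point as conformal boundary conditions for free fermions. Further non-Fermi liquids occur for two impurities \cite{alj}, for junctions of wires \cite{nfll}, and in the topological Kondo effect \cite{bc}. New families of boundary conditions are still being constructed \cite{owwz}.

The familiar examples all have a relevant operator, that is, a boundary operator of dimension less than $1$. It has to be kept away by symmetry, by tuning, or by the spatial separation of Majorana modes. One would like to know whether this is unavoidable. For three non-interacting wires with an interacting junction, the flow diagram conjectured in \cite[Section II.B]{oca} has the Fermi liquids as its only stable fixed points. The obstacle to a proof is that the conformal boundary conditions for free fermions are not classified. We answer the question without a classification, for every number of channels, and we determine how weak the instability can be.

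We work on the strip $0\le x\le\pi$ with the same boundary condition at both ends. The eigenvalues of its Hamiltonian $H=L_0$ are the dimensions of the boundary operators \cite{ca}. The fermions moving towards $x=0$ are $\psi_j(t+x)$ and those moving away are $\chi_j(t-x)$, $j=1,\dots,N$. By a \emph{field} $\phi$ we mean any of $\psi_j,\psi_j^*,\chi_j,\chi_j^*$. When smeared with $f\in C_c^\infty(\R)$, a field is a bounded operator $\phi(f)$ on a Hilbert space $\cH$. Identities between unsmeared fields are meant as distributions. The free propagator is
\[
D(u)=\sum_{\ell\ge0}e^{-i(\ell+1/2)u}=\frac1{2i\sin((u-i0)/2)} .
\]
A \emph{fixed point with $N$ channels} is such a system with the following properties.

\begin{description}
\item[(A1)] \emph{Spectrum.} The Hamiltonian $H\ge0$ has compact resolvent and commutes with a self-adjoint charge $Q$. Its kernel is spanned by a unit vector $\Omega$, which is neutral and cyclic for the fields. One has $e^{itH}\phi(u)e^{-itH}=\phi(u+t)$, and $\psi_j,\chi_j$ lower $Q$ by one.

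\item[(A2)] \emph{Locality.} For $|u-v|<2\pi$,
\[
\{\psi_j(u),\psi_k^*(v)\}=2\pi\delta_{jk}\delta(u-v),\qquad \{\psi_j(u),\psi_k(v)\}=0,
\]
and likewise for $\chi$. For $0<u-v<2\pi$ the fields $\psi_j(u),\psi_j^*(u)$ anticommute with $\chi_k(v),\chi_k^*(v)$.

\item[(A3)] \emph{Conformal invariance.} On the span $\cD$ of the eigenvectors of $H$ there are operators $L_1,J_1$, with formal adjoints $L_{-1},J_{-1}$, which commute with $Q$ and lower $H$ by one. They satisfy
\[
[L_1,L_{-1}]=2H,\qquad [L_1,J_{-1}]=Q,\qquad [J_1,J_{-1}]=N,
\]
and $[L_{\pm1},\phi(u)]=e^{\pm iu}(-i\partial_u\pm\frac12)\phi(u)$ as forms on $\cD$.

\item[(A4)] \emph{Charge and energy.} If $\xi$ is a unit vector with $H\xi=E\xi$ and $Q\xi=q\xi$, then near $u=0$
\begin{equation}\label{ope}
\langle\xi,\psi_j^*(u)\psi_j(0)\xi\rangle=D(u)+\rho_j(u),\qquad
\sum_{j=1}^N\rho_j(u)=q+iuE+O(u^2),
\end{equation}
with smooth functions $\rho_j$. The same holds for $\chi$.
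\end{description}

\noindent{\it Remark.} These are standard properties of a unitary, charge conserving conformal boundary condition with discrete spectrum. Uniqueness of $\Omega$ says that the boundary condition is elementary. A decomposable one has operators of dimension zero and is unstable anyway. Cyclicity is arranged by passing to a subspace, which can only remove boundary operators. The ranges in (A2) are those for which the two light rays contain spacelike separated points of the strip. Property (A4) is the expectation of the bulk operator product
\[
\sum_j\psi_j^*(z)\psi_j(z')=\frac N{z-z'}+J(z')+(z-z')\bigl(T+\tfrac12\partial J\bigr)(z')+\cdots
\]
written in the coordinate $z=e^{iu}$. It uses that the boundary glues the incoming $J$ and $T$ to the outgoing ones, so that their zero modes are $Q$ and $H$. We assume neither rationality nor any further symmetry.

\medskip
By Lemma \ref{one} there is a matrix $S$, the elastic scattering matrix, such that
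\[
\langle\Omega,\chi_j(u)\psi_k^*(v)\Omega\rangle=S_{jk}D(u-v).
\]
The fixed point is a \emph{Fermi liquid} if $S$ is unitary. Let
\[
\Delta=\text{the lowest non-zero eigenvalue of $H$ on $\ker Q$}.
\]
The fixed point has a charge conserving relevant operator if $\Delta<1$. Our main result is the following dichotomy.

\begin{theorem}[instability of non-Fermi liquids]\label{main}
Consider a fixed point with $N$ channels.
\begin{description}
\item[(i)] If $S$ is unitary, then $\chi_j=\sum_kS_{jk}\psi_k$ and $\Delta=1$.
\item[(ii)] If $S$ is not unitary, then $N\ge3$ and
\begin{equation}\label{bound}
\Delta\le1-\frac2N .
\end{equation}
\end{description}
\end{theorem}

Note that \eqref{bound} does not deteriorate when $S$ is close to a unitary matrix. To describe the case of equality, let $\ket{\chi_k^*}$ be the state of energy $1/2$ created by $\chi_k^*$. Let $R_{jk}$ be the number $\rho_j(0)$ in \eqref{ope} for $\xi=\ket{\chi_k^*}$. It is the mean charge which arrives in channel $j$ when one electron leaves in channel $k$.

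\begin{theorem}[optimality]\label{sharp}\leavevmode
\begin{description}
\item[(i)] For $N=3$ and for every even $N\ge4$ there is a fixed point with $\Delta=1-2/N$.
\item[(ii)] If $\Delta=1-2/N$, then $S=0$ and, after a unitary change of basis among the outgoing channels,
\begin{equation}\label{rule}
R_{jk}=\frac2N-\delta_{jk}.
\end{equation}
\end{description}
\end{theorem}

\noindent{\it Remark.} The example in (i) is known, and we only check that it satisfies (A1)--(A4). Equation \eqref{rule} is the Andreev-like scattering rule found in \cite{nfll}. It also governs the topological Kondo effect, where $1-2/N$ is the dimension of a direct coupling between two Majorana modes \cite{abet}. For comparison, the overscreened $k$-channel Kondo fixed point has $N=2k$ and $\Delta=2/(k+2)$ \cite{al}, so it saturates \eqref{bound} exactly when $k=2$.

\medskip
Charge conservation can be dropped. A \emph{fixed point with $n$ Majorana channels} has self-adjoint fields $\psi_a,\chi_a$, $a=1,\dots,n$, and satisfies (A1)--(A4) with these changes. The charge is replaced by a fermion parity which anticommutes with the fields, and $\Omega$ spans the even part of $\ker H$. The operators $J_{\pm1}$ are omitted. The anticommutator is $\{\psi_a(u),\psi_b(v)\}=2\pi\delta_{ab}\delta(u-v)$, and $\sum_a\rho_a(u)=2iuE+O(u^2)$. Now $\Delta$ is the lowest non-zero eigenvalue of $H$ on even vectors.

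\begin{theorem}[no conserved charge]\label{majorana}
For a fixed point with $n$ Majorana channels, either $\chi_a=\sum_bS_{ab}\psi_b$ with an orthogonal matrix $S$, or
\[
\Delta<\frac12\quad(n<8),\qquad\quad \Delta\le\frac12+\frac12\sqrt{1-\frac8n}\quad(n\ge8).
\]
For $n=8$ the bound is attained.
\end{theorem}

Earlier results need additional symmetry, few channels, or additional input. Boyle Smith and Tong \cite{bst} treat boundary conditions which preserve $U(1)^N$. Their spectrum is given by a lattice, from which the relevant operators can be read off. The case $N=2$ of Theorem \ref{main} corresponds, after bosonization, to the classification of $SU(2)_1$ boundary states in \cite{grw}. Collier, Maz\'a\v c and Wang \cite{cmw} bootstrap the annulus. For eight level one current algebras they give strong evidence, numerical except for $E_8$, that the stable boundary conditions are the standard ones. Their list contains $SU(3)_1$ and $Spin(8)_1$, the bosonic relatives of $N=3$ and $n=8$. The general one-dimensional bootstrap bound \cite{ma} equals $2$ for external dimension $1/2$ and so does not reach relevance. The recent instability criteria of \cite{fhkt} require two boundary entropies and the dimension of a boundary changing operator. We know of no earlier bound below $1$ that covers all inelastic boundary conditions and all $N$.

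The idea of the proof is as follows. If $S$ is not unitary, the inelastic part of an outgoing electron is a state $\xi$ of charge $1$ and energy $1/2$, from which the removal of an incoming electron never leads back to $\Omega$. Removal therefore leaves at least the energy $\Delta$. Addition gives a state of charge $2$, whose energy is at least $2/N$. If $\Delta\ge1-2/N$, a Fermi level thus separates the removal spectrum of $\xi$ from its addition spectrum. Locality says that the two spectra together integrate band-limited functions exactly as the levels of a free fermion do. Testing with a band-limited minorant of $|x|$ gives an upper bound on the energy of any state with a Fermi level, and for $\xi$ this bound is \eqref{bound}. The minorant comes from the Beurling--Selberg theory as developed by Vaaler \cite{va}. Functions of this kind were applied to modular invariance in \cite{mp}.

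Section \ref{sec:one} collects consequences of the axioms. The energy bound is derived in Section \ref{sec:energy}, where it also yields a universal bound on X-ray edge exponents. Theorems \ref{main} and \ref{majorana} are proved in Section \ref{sec:proof}, and the case of equality is analyzed in Section \ref{sec:equal}. Section \ref{sec:open} lists open problems. The minorant is constructed in Appendix A and the extremal example in Appendix B.

\section{One-fermion states}\label{sec:one}

Let $P_E$ be the eigenprojection of $H$ for the eigenvalue $E$. By (A1), $P_{E'}\phi(u)P_E$ equals $e^{i(E'-E)u}$ times a constant matrix, which we denote by $P_{E'}\phi(0)P_E$.

\begin{lemma}\label{one}
For every field $\phi$ there is a vector $\ket\phi$ of energy $1/2$ such that
\begin{equation}\label{series}
\phi(u)\Omega=\sum_{\ell\ge0}\frac{e^{i(\ell+1/2)u}}{\ell!}L_{-1}^\ell\ket\phi .
\end{equation}
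Each of the families $\ket{\psi_j}$, $\ket{\psi_j^*}$, $\ket{\chi_j}$, $\ket{\chi_j^*}$ is orthonormal, and
$S_{jk}=\langle\chi_j^*|\psi_k^*\rangle=\langle\psi_k|\chi_j\rangle$.
\end{lemma}

\begin{proof}
Since $H\ge0$, we have $L_1\Omega=0$, and then $L_{-1}\Omega=0$ by (A3). Write $\phi(u)\Omega=\sum_Ee^{iEu}\eta_E$ with $H\eta_E=E\eta_E$. The commutator with $L_{-1}$ gives
\[
(E-\tfrac12)\eta_E=L_{-1}\eta_{E-1}.
\]
As $\eta_E=0$ for $E<0$, this proves \eqref{series} with $\ket\phi=\eta_{1/2}$. From $L_1\ket\phi=0$ one gets $L_1^\ell L_{-1}^\ell\ket\phi=(\ell!)^2\ket\phi$. Hence
\[
\langle\phi(u)\Omega,\phi'(v)\Omega\rangle=\langle\phi|\phi'\rangle D(u-v),
\]
and in particular
\[
\langle\Omega,\{\psi_j(u),\psi_k^*(v)\}\Omega\rangle
=\langle\psi_j^*|\psi_k^*\rangle D(u-v)+\langle\psi_k|\psi_j\rangle D(v-u).
\]
On $(-2\pi,2\pi)$ one has $D(u)+D(-u)=2\pi\delta(u)$. By (A2) the two coefficients therefore agree and equal $\delta_{jk}$. The same argument applies to $\chi$. Applied to $\{\chi_j(u),\psi_k^*(v)\}$ for $0<v-u<2\pi$, it gives the last claim.
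\end{proof}

Next we record the argument of Reeh and Schlieder \cite{rs} in the form in which we use it.

\begin{lemma}\label{rs}\leavevmode
\begin{description}
\item[(i)] Let $\xi$ be an eigenvector of $H$, $B$ a bounded operator, and $I_1,\dots,I_m$ non-empty open intervals. If $B\phi_1(f_1)\cdots\phi_m(f_m)\xi=0$ whenever ${\rm supp}\,f_l\subset I_l$ for all $l$, then this holds for all test functions.
\item[(ii)] Let $B$ be an even or odd polynomial in fields smeared in a compact interval of length less than $2\pi$. If $B\Omega=0$, then $B=0$.
\end{description}
\end{lemma}

\begin{proof}
(i) Fix $f_l$ supported in $I_l$ and consider
\[
Be^{it_1H}\phi_1(f_1)e^{it_2H}\phi_2(f_2)\cdots e^{it_mH}\phi_m(f_m)\xi .
\]
Up to a phase this is the given vector with $f_l$ translated by $t_1+\dots+t_l$, so it vanishes for small real $t_1,\dots,t_m$. In each $t_l$ it is holomorphic in the upper half-plane and continuous up to the real axis. By Schwarz reflection, applied to one variable at a time, it vanishes for all real $t_l$. A partition of unity finishes the proof.

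(ii) By (A2), $B$ commutes or anticommutes with the incoming fields in a short interval just after the given one, and with the outgoing fields in a short interval just before it. So $B$ annihilates every product of such fields applied to $\Omega$. Now use (i) and the cyclicity of $\Omega$.
\end{proof}

In general the fields are not periodic in $u$. For $\mu\in\R$ let $\cK_\mu$ be the joint kernel of the smeared operators
\[
B_j(u)=\psi_j(u+2\pi)-e^{-2\pi i\mu}\psi_j(u),\qquad j=1,\dots,N .
\]

\begin{lemma}\label{twist}
The space $\cK_\mu$ is invariant under $e^{itH}$, $\psi_j$ and $\psi_j^*$, and $L_{-1}$ maps $\cK_\mu\cap\cD$ into itself. On $\cK_\mu$,
\[
\psi_j(u)=\sum_{r\in\mu+\Z}c_{j,r}e^{-iru},
\]
where the $c_{j,r}$ satisfy the canonical anticommutation relations and $c_{j,r}$ lowers $H$ by $r$.
\end{lemma}

\begin{proof}
Invariance under $e^{itH}$ is clear. Hence $\cK_\mu$ is spanned by eigenvectors $\xi$ of $H$. By (A2), $B_j(u)$ anticommutes with $\psi_k(v)$ and $\psi_k^*(v)$ for $u<v<u+2\pi$. Lemma \ref{rs}(i), with $B=B_j(f)$ and $f$ of small support, shows that $\psi_k(g)\xi$ and $\psi_k^*(g)\xi$ lie in $\cK_\mu$ for all $g$. Since $e^{-iu}$ is periodic, (A3) gives $[L_{-1},B_j(u)]=e^{-iu}(-i\partial_u-\frac12)B_j(u)$, and so $L_{-1}\xi\in\cK_\mu$. Finally, on $\cK_\mu$ the fields $e^{i\mu u}\psi_j(u)$ are periodic, and (A2) becomes the canonical anticommutation relation on the circle. The $c_{j,r}$ are their Fourier coefficients.
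\end{proof}

By \eqref{series}, $\Omega\in\cK_{1/2}$. Since $H\ge0$, it is annihilated by $c_{j,r}$ for $r>0$ and by $c_{j,r}^*$ for $r<0$. The incoming fields therefore generate from $\Omega$ the usual Fock space $\mathcal F\subset\cK_{1/2}$.

Let $\cI$ and $\cO$ be the spans of the $\ket{\psi_j^*}$ and of the $\ket{\chi_j^*}$, respectively. Let $\cN$ be the space of all vectors of charge $1$ and energy $1/2$ which are orthogonal to $\cI$.

\begin{proposition}\label{elastic}
If $S$ is unitary, then $\chi_j=\sum_kS_{jk}\psi_k$ and $\cH=\mathcal F$. If $S$ is not unitary, then $\cN\ne\{0\}$.
\end{proposition}

\begin{proof}
The projection of the unit vector $\ket{\chi_j}$ onto the span of the $\ket{\psi_k}$ is $\sum_kS_{jk}\ket{\psi_k}$. If $S$ is unitary, it has norm one and thus equals $\ket{\chi_j}$. By \eqref{series}, $\chi_j-\sum_kS_{jk}\psi_k$ then annihilates $\Omega$, and it vanishes by Lemma \ref{rs}(ii). Cyclicity gives $\cH=\mathcal F$. If $\cN=\{0\}$, then the $\ket{\chi_j^*}$ and the $\ket{\psi_k^*}$ are two orthonormal bases of $\cI$, so $S$ is unitary.
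\end{proof}

We also need the usual unitarity bound for charged states.

\begin{lemma}\label{charge}
$H\ge Q^2/(2N)$.
\end{lemma}

\begin{proof}
Let $\eta$ be a unit vector of charge $q$ with the lowest possible energy $E$. Then $L_1\eta=J_1\eta=0$. By (A3), $\|L_{-1}\eta\|^2=2E$, $\|J_{-1}\eta\|^2=N$ and $\langle L_{-1}\eta,J_{-1}\eta\rangle=q$. The Schwarz inequality gives $q^2\le2EN$.
\end{proof}

\section{Energy bound for states with a Fermi level}\label{sec:energy}

Let $\xi$ be a unit vector with $H\xi=E\xi$ and $Q\xi=q\xi$. Its removal and addition spectra in channel $j$ are the positive measures
\[
p_j^-=\sum_{E'}\|P_{E'}\psi_j(0)\xi\|^2\,\delta_{E-E'},\qquad
p_j^+=\sum_{E'}\|P_{E'}\psi_j^*(0)\xi\|^2\,\delta_{E'-E}.
\]
For $f$ of small support, (A2) gives $\|\psi_j(f)\|^2\le2\pi\|f\|_2^2$. Applying this to $e^{isu}f(u)$, $s\in\R$, shows that the $p_j^\pm$ are \emph{translation bounded}, that is, their mass on unit intervals is uniformly bounded. We write $\widehat p(u)=\int e^{iu\epsilon}dp(\epsilon)$. Then
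\[
\widehat p_j^{\,-}(u)=\langle\xi,\psi_j^*(u)\psi_j(0)\xi\rangle,\qquad
\widehat p_j^{\,+}(u)=\langle\xi,\psi_j(0)\psi_j^*(u)\xi\rangle .
\]
By (A2), the sum of these two distributions is $2\pi\delta$ on $(-2\pi,2\pi)$.

We exploit this by means of the function
\begin{equation}\label{w}
w(x)=\frac{|x|\sin^2\pi x}{\pi^2}\sum_{\ell\ge0}\frac1{(|x|+\ell)^2(|x|+\ell+1)^2},\qquad w(0)=0 .
\end{equation}
It is continuous, non-negative and $O(x^{-2})$ at infinity, and it vanishes exactly on $\Z$. By Lemma \ref{vaaler},
\begin{equation}\label{split}
|x|=w(x)+xG(x),
\end{equation}
where $G$ is bounded and its Fourier transform is supported in $[-2\pi,2\pi]$.

\begin{lemma}[sum rule]\label{sumrule}
Let $p^-$ and $p^+$ be positive translation bounded measures supported in $(-\infty,\mu]$ and $[\mu,\infty)$, respectively, and set $m=p^-+p^+$. Suppose that $\widehat m=2\pi\delta$ on $(-2\pi,2\pi)$. Suppose also that $\widehat p^{\,-}=D+\rho$ near $0$, where $\rho$ is smooth and $\rho(u)=q_*+iuE_*+O(u^2)$. Then
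\begin{equation}\label{sum}
E_*-\mu q_*=\frac18-\frac{\mu^2}2-\frac12\int w(\epsilon-\mu)\,dm(\epsilon).
\end{equation}
\end{lemma}

\begin{proof}
We compare with a free fermion which has a level exactly at $\mu$. Set
\[
m_0=\sum_{\ell\in\Z}\delta_{\mu+\ell},\qquad p_0=\sum_{\ell\ge1}\delta_{\mu-\ell},\qquad \nu=\mu-\tfrac12 .
\]
By Poisson summation, $\widehat m_0=2\pi\delta$ on $(-2\pi,2\pi)$. Moreover,
\begin{equation}\label{free}
\widehat p_0(u)=e^{i\nu u}D(u)=D(u)+\rho_0(u),\qquad \rho_0(u)=\nu+\tfrac i2\nu^2u+O(u^2),
\end{equation}
with $\rho_0$ smooth near $0$. Let $\sigma$ and $\tau$ be the signed measures $p^--p_0$ and $m-m_0$, written in the variable $x=\epsilon-\mu$. Then $\widehat\tau=0$ on $(-2\pi,2\pi)$. Near $0$ the distribution $\widehat\sigma=e^{-i\mu u}(\rho-\rho_0)$ is smooth, and
\[
A:=-i\widehat\sigma\,'(0)=E_*-\frac{\nu^2}2-\mu(q_*-\nu)=E_*-\mu q_*-\frac18+\frac{\mu^2}2 .
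\]

Choose $g\in C_c^\infty(-1,1)$ with $\int g=1$ and set $\varphi(x)=\int g(s)e^{isx}ds$. As $t\downarrow0$,
\[
\int x\,\varphi(tx)\,d\sigma(x)=-i\int g(s)\,\widehat\sigma\,'(ts)\,ds\longrightarrow A .
\]
By the assumption on the supports, $\sigma=\tau$ on $x<0$ and $\sigma=0$ on $x>0$. Thus $x\,d\sigma=\frac12(x-|x|)\,d\tau$. Fix $\frac12<\lambda<1$. By \eqref{split},
\[
x-|x|=x\bigl(1-G(\lambda x)\bigr)-\lambda^{-1}w(\lambda x).
\]
All derivatives of $G$ are bounded, because $G$ is bounded and band-limited. So $x(1-G(\lambda x))\varphi(tx)$ is a Schwartz function. Its Fourier transform is supported in $[-2\pi\lambda-t,2\pi\lambda+t]$, and hence its integral against $\tau$ vanishes for small $t$. By dominated convergence,
\[
A=-\frac1{2\lambda}\int w(\lambda x)\,d\tau(x).
\]
Now let $\lambda\uparrow1$, again with dominated convergence. The contribution of $m_0$ drops out because $w$ vanishes on $\Z$, and \eqref{sum} follows.
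\end{proof}

We say that $\xi$ has \emph{Fermi level} $\mu$ if, for all $j$, the measure $p_j^-$ is supported in $(-\infty,\mu]$ and $p_j^+$ in $[\mu,\infty)$. This means that adding or removing one incoming fermion cannot lower $H-\mu Q$. It does not require $\xi$ to be a ground state of $H-\mu Q$.

\begin{proposition}[energy bound]\label{energy}
If $\xi$ has energy $E$, charge $q$ and Fermi level $\mu$, then
\begin{equation}\label{eb}
E-\mu q\le\frac N2\Bigl(\frac14-\mu^2\Bigr).
\end{equation}
If equality holds, then $\xi\in\cK_\mu$.
\end{proposition}

\begin{proof}
Sum \eqref{sum} over the channels, and use (A4) and $w\ge0$. In the case of equality every $p_j^-$ is carried by $\mu+\Z$. Then $\psi_j(u)\xi$ contains only the exponentials $e^{-iru}$ with $r\in\mu+\Z$, so $B_j(u)\xi=0$.
\end{proof}

The proof uses neither $\Omega$ nor (A3). It therefore applies to a strip with two different conformal boundary conditions as well. There the lowest eigenvalue of $H$ is the dimension of the leading boundary changing operator, which governs the X-ray edge singularity \cite{al2}.

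\begin{corollary}
Let $H$ be bounded below with compact resolvent and commute with $Q$. Let the $\psi_j$ be translation covariant and satisfy {\rm(A2)} and {\rm(A4)}. Then $\inf{\rm spec}\,H\le N/8$.
\end{corollary}

\begin{proof}
A ground state of definite charge has Fermi level $0$.
\end{proof}

Potential scattering with all phase shifts equal to $\pi/2$ gives exactly $N/8$. Thus no interacting fixed point exceeds this unitarity limit.

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Proposition \ref{elastic}, since the lowest neutral excitation in $\mathcal F$ is a particle-hole pair of energy $1$.

For (ii), Proposition \ref{elastic} provides a unit vector $\xi\in\cN$. We may assume that $\Delta\ge1-2/N$, since otherwise \eqref{bound} holds. We claim that $\xi$ has Fermi level
\[
\mu=\tfrac12-\Delta .
\]
The vector $\psi_j(f)\xi$ is neutral. It is orthogonal to $\Omega$, by \eqref{series} and $\xi\perp\cI$. So it contains only energies $E'\ge\Delta$, and $p_j^-$ is supported in $(-\infty,\mu]$. The vector $\psi_j^*(f)\xi$ has charge $2$. By Lemma \ref{charge} it contains only energies $E'\ge2/N\ge1-\Delta$, and $p_j^+$ is supported in $[\mu,\infty)$. This proves the claim.

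With $E=1/2$ and $q=1$, inequality \eqref{eb} reads
\begin{equation}\label{final}
\Delta\le\frac N2\,\Delta(1-\Delta).
\end{equation}
Since $\Delta>0$, we obtain \eqref{bound}, and \eqref{bound} in turn forces $N\ge3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{majorana}]
Lemmas \ref{one} and \ref{rs} hold with the same proofs, and the last identity of Lemma \ref{one} shows that $S$ is real. If $S$ is orthogonal, then $\chi_a=\sum_bS_{ab}\psi_b$ as in Proposition \ref{elastic}. Otherwise there is an odd unit vector $\xi$ of energy $1/2$ which is orthogonal to all $\ket{\psi_a}$.

The vectors $\psi_a(f)\xi$ are even and orthogonal to $\Omega$. With $\mu=\frac12-\Delta$, the measure $p_a^-$ is therefore supported in $(-\infty,\mu]$ and $p_a^+$ in $[-\mu,\infty)$. If $\Delta\ge1/2$, then $\mu\le-\mu$ and Lemma \ref{sumrule} applies. Summed over $a$, the numbers $q_*$ give $0$ and the numbers $E_*$ give $2\cdot\frac12$. Hence
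\[
1\le\frac n2\,\Delta(1-\Delta).
\]
This is impossible for $n<8$, and for $n\ge8$ it gives the stated bound. Equality for $n=8$ is checked at the end of Appendix B.
\end{proof}

\section{The case of equality}\label{sec:equal}

We prove Theorem \ref{sharp}(ii). Throughout this section $\Delta=1-2/N$. Thus $N\ge3$, the matrix $S$ is not unitary, and
\[
\mu=\frac12-\Delta=\frac2N-\frac12\notin\Z+\frac12 .
\]
By Section \ref{sec:proof}, every unit vector in $\cN$ has Fermi level $\mu$, and \eqref{final} is an equality. Proposition \ref{energy} gives
\begin{equation}\label{NK}
\cN\subset\cK_\mu .
\end{equation}
The derivation of \eqref{NK} and Lemma \ref{twist} involve only one of the two families of fields. So they hold for $\chi$ too, with $\cO$ in place of $\cI$. We write $\cK_\mu^{\rm out}$ for the corresponding spaces.

\begin{lemma}\label{invariant}
For all $i,j$ and every eigenvalue $E$ of $H$, the operator
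\[
T_{ij}^E=P_{1/2}\,\psi_i^*(0)P_E\,\psi_j(0)P_{1/2}
\]
maps $\cO$ into itself.
\end{lemma}

\begin{proof}
Let $X=\psi_i^*(f)\psi_j(g)$, and let $X'$ be its translate by $2\pi$. By Lemma \ref{twist}, $X=X'$ on $\cK_{1/2}$ and on $\cK_\mu$, since the phases of the two factors cancel. We have $\ket{\chi_k^*}\in\cI\oplus\cN$. By \eqref{NK}, \eqref{series} and Lemma \ref{twist}, it follows that $X=X'$ on $\Omega$ and on $\chi_k^*(v)\Omega$.

Take $f,g$ supported in $(0,1)$ and $v\in(1,2)$. By (A2), $X'$ commutes with $\chi_k^*(v)$. Therefore
\[
[X,\chi_k^*(v)]\Omega=[X',\chi_k^*(v)]\Omega=0,
\]
and Lemma \ref{rs}(ii) gives $[X,\chi_k^*(v)]=0$. By (A2), $X$ also commutes with $\chi_k^*(v-2\pi)$, and hence with
\[
Y_k(v)=\chi_k^*(v)+\chi_k^*(v-2\pi).
\]
The operators $Y_k(v)$ vanish on $\cK_{1/2}^{\rm out}$, which contains $\cO$. Thus $Y_k(v)Xy=0$ for $y\in\cO$. By Lemma \ref{rs}(i) this holds for all $f,g$, and then by time translation for all $v$.

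The joint kernel of the $Y_k(v)$ is invariant under $e^{itH}$, so it contains $P_{1/2}Xy$. Let $z$ be the component of this vector orthogonal to $\cO$. It has charge $1$ and energy $1/2$, and so $z\in\cK_\mu^{\rm out}$ by the outgoing version of \eqref{NK}. Hence
\[
0=Y_k(v)z=(1+e^{-2\pi i\mu})\chi_k^*(v)z .
\]
The prefactor is not zero, so all Fourier modes of $\chi_k^*$ annihilate $z$. The modes of $\chi_k$ with $r>1/2$ annihilate $z$ as well, since $H\ge0$. The anticommutation relations now give $z=0$.

We have shown that $P_{1/2}Xy\in\cO$. Translating $g$, we find
\[
P_{1/2}\,\psi_i^*(f)\,e^{it(H-E)}\psi_j(g)\,y\in\cO\qquad\text{for all }t .
\]
Averaging over $t$ replaces the exponential by $P_E$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii)}]
For $E=0$ we have $T_{ij}^0=\ket{\psi_i^*}\langle\psi_j^*|$. If $S\ne0$, Lemma \ref{invariant} would give $\cI\subset\cO$, and $S$ would be unitary. Hence $S=0$ and $\cO\subset\cN$.

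Write $c_j=c_{j,\mu}$ for the modes at the Fermi level in $\cK_\mu$. A unit vector $\xi\in\cN$ is annihilated by $c_{j,r}$ for $r>\mu$ and by $c_{j,r}^*$ for $r<\mu$. So $p_j^-=p_0+\|c_j\xi\|^2\delta_\mu$, and \eqref{free} gives
\begin{equation}\label{hole}
\rho_j(0)=\mu-\tfrac12+\|c_j\xi\|^2=\frac2N-\|c_j^*\xi\|^2 .
\end{equation}
These numbers add up to $1$ by (A4), so $\sum_j\|c_j^*\xi\|^2=1$. We can therefore choose $y\in\cO$ and $i$ such that $\Theta=c_i^*y$ is a unit vector. It has charge $2$ and energy $2/N$. The vector $c_k^*\Theta$ has charge $3$ and energy $4/N-1/2<9/(2N)$, so it vanishes by Lemma \ref{charge}. Consequently
\[
c_j^*c_k\Theta=\delta_{jk}\Theta,
\]
and the vectors $c_k\Theta$ are orthonormal.

On $\cN$ one has $T_{ik}^\Delta=c_i^*c_k$. By Lemma \ref{invariant},
\[
c_k\Theta=\delta_{ik}y-T_{ik}^\Delta y\in\cO .
\]
After a unitary change of basis among the $\chi_k$ we thus have $\ket{\chi_k^*}=c_k\Theta$. In words, an outgoing electron is the pair $\Theta$ with one incoming electron removed. Inserting $\xi=c_k\Theta$ in \eqref{hole} gives \eqref{rule}.
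\end{proof}

\section{Outlook and open problems}\label{sec:open}

Our theorems concern fixed points. They suggest that an impurity Hamiltonian with generic couplings is a Fermi liquid at low energies, however strong the interaction. A proof of that statement would also require control of the renormalization group flow towards and away from the fixed points, which we have not attempted.

Two constants remain undetermined. For odd $N\ge5$ the example of Appendix B does not attain \eqref{bound}. Adding a free channel to the example with $N-1$ channels gives $\Delta=1-2/(N-1)$, so the optimum lies between this value and $1-2/N$. In Theorem \ref{majorana} we do not know the optimal bound for $n\ne8$.

If the boundary conserves spin as well, one would like to find the relevant operator among the spin singlets. Our argument does not give this, because a light triplet destroys the Fermi level of $\xi$. Finally, for repulsive Luttinger liquid leads the disconnected junction is expected to be the only stable fixed point \cite{oca}. There the electron is not a chiral field, and we have no substitute for (A2).

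\appendix
\section{The extremal function}

The function $G$ below is the one denoted by $H$ in \cite{va}. We include the short computation that we need.

\begin{lemma}\label{vaaler}
Let $F(x)=(\sin\pi x/\pi x)^2$ and
\[
G(x)=\sum_{\ell\in\Z}{\rm sgn}(\ell)F(x-\ell)+2xF(x),\qquad {\rm sgn}(0)=0 .
\]
Then $G$ is bounded, its Fourier transform is supported in $[-2\pi,2\pi]$, and \eqref{split} holds.
\end{lemma}

\begin{proof}
The Fourier transform of $F$ is supported in $[-2\pi,2\pi]$, and $\sum_\ell F(x-\ell)=1$. So the partial sums defining $G$ are band-limited and converge boundedly. This proves the first two claims. For $x>0$,
\begin{align*}
1-G(x)&=\frac{\sin^2\pi x}{\pi^2}\Bigl(\frac1{x^2}+2\sum_{\ell\ge1}\frac1{(x+\ell)^2}-\frac2x\Bigr)\\
&=\frac{\sin^2\pi x}{\pi^2}\sum_{\ell\ge0}\Bigl(\frac1{x+\ell}-\frac1{x+\ell+1}\Bigr)^2=\frac{w(x)}x ,
\end{align*}
where we used $\sum_{\ell\ge0}[(x+\ell)(x+\ell+1)]^{-1}=1/x$. Since $G$ is odd and $w$ is even, \eqref{split} follows.
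\end{proof}

\section{The extremal fixed point}

We prove Theorem \ref{sharp}(i) with a lattice construction of the type studied in \cite{bst}. Let $N\ge3$, let $e_1,\dots,e_N$ be the standard basis of $\R^N$, and set
\[
\one=\sum_je_j,\qquad b=\frac2N\one,\qquad e_j'=b-e_j,\qquad \Gamma=\Z^N+\Z b .
\]
The $e_j'$ form a second orthonormal basis, and $\sum_je_j'=\one$. The lattice $\Gamma$ is generated by the $e_j$ and $e_j'$.

Let $\mathcal B$ be the Fock space of $\R^N$-valued oscillators $\alpha_\ell$, $\ell\ne0$, with $[a\cdot\alpha_\ell,a'\cdot\alpha_{\ell'}]=\ell\,(a\cdot a')\,\delta_{\ell+\ell',0}$. On $\cH=\ell^2(\Gamma)\otimes\mathcal B$ let $\alpha_0$ be multiplication by the lattice vector. Put
\[
H=\tfrac12|\alpha_0|^2+\sum_{\ell>0}\alpha_{-\ell}\cdot\alpha_\ell,\quad
L_{\pm1}=\tfrac12\sum_{\ell\in\Z}\alpha_{\pm1-\ell}\cdot\alpha_\ell,\quad
Q=\one\cdot\alpha_0,\quad J_{\pm1}=\one\cdot\alpha_{\pm1}.
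\]
For a unit vector $a$ define
\[
V_a(u)=e^{iu(a\cdot\alpha_0+1/2)}
\exp\Bigl(\sum_{\ell>0}\frac{a\cdot\alpha_{-\ell}}\ell e^{i\ell u}\Bigr)
\exp\Bigl(-\sum_{\ell>0}\frac{a\cdot\alpha_\ell}\ell e^{-i\ell u}\Bigr).
\]
A \emph{shift by $a$} is a unitary which maps each basis vector $\delta_\gamma$ to a multiple of $\delta_{\gamma+a}$.

We use the boson-fermion correspondence \cite[Chapter 5]{kac} in the following form. Let $a_1,\dots,a_N$ be an orthonormal basis, $C$ a coset of the lattice it generates, and $U_j$ pairwise anticommuting shifts by $a_j$. Then the $U_jV_{a_j}(u)$ and their adjoints $U_j^{-1}V_{-a_j}(u)$ are $N$ quasi-periodic free fermions of dimension $1/2$, which act irreducibly on $\ell^2(C)\otimes\mathcal B$. Their currents have the modes $a_j\cdot\alpha_\ell$, and their stress tensor is that of the oscillators.

We set $\psi_j^*=U_jV_{e_j}$ and $\chi_k^*=U_k'V_{e_k'}$, where each of the two families of shifts anticommutes. This gives (A3), (A4), translation covariance, and the anticommutation relations within each family. It remains to arrange mutual locality. Let $U,U'$ be shifts by unit vectors $a,a'$, and let $0<u-v<2\pi$. Normal ordering gives
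\[
UV_a(u)\,U'V_{a'}(v)=e^{i\pi a\cdot a'/2}\,UU'W,\qquad
U'V_{a'}(v)\,UV_a(u)=e^{-i\pi a\cdot a'/2}\,U'UW,
\]
where $W$ is the normal ordered product times $\bigl(2\sin\frac{u-v}2\bigr)^{a\cdot a'}e^{i(u+v)a\cdot a'/2}$. So (A2) holds, also for the adjoint fields, provided that
\begin{equation}\label{klein}
U_jU_k'=-e^{-i\pi e_j\cdot e_k'}U_k'U_j=-(-1)^{\delta_{jk}}e^{-2\pi i/N}U_k'U_j .
\end{equation}

Let $M=N/2$ for even $N$ and $M=N$ for odd $N$. Then $\Gamma$ is the disjoint union of the sets $mb+\Z^N$, $0\le m<M$, so $\ell^2(\Gamma)$ consists of $M$ copies of $\ell^2(\Z^N)$. On $\ell^2(\Z^N)$ let
\[
U_j^0\delta_\gamma=(-1)^{\gamma_1+\dots+\gamma_{j-1}}\delta_{\gamma+e_j}.
\]
Define $U_j=e^{-2\pi im/N}U_j^0$ on the $m$-th copy. Let $Z$ map the $m$-th copy identically onto the next one for $m<M-1$, and map the last copy onto the first by $(U_1^0\cdots U_N^0)^{2M/N}$. This last operator anticommutes with every $U_j^0$ for even $N$ and commutes with it for odd $N$. Hence $Z$ is a shift by $b$, and $U_jZ=e^{-2\pi i/N}ZU_j$. The shifts $U_k'=ZU_k^{-1}$ then anticommute pairwise and satisfy \eqref{klein}.

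Clearly $H$ has compact resolvent and a unique ground state $\Omega$. The incoming fields generate $\ell^2(\Z^N)\otimes\mathcal B$ from $\Omega$. Every coset of $\sum_k\Z e_k'$ in $\Gamma$ meets $\Z^N$, so the outgoing fields generate the rest of $\cH$. Thus (A1) holds as well.

To compute $\Delta$, write a neutral $\gamma\in\Gamma$ as $\gamma_j=l/N-s_j$ with integers $s_j$ and $0\le l<N$, where $\sum_js_j=l$. For odd $N$ all values of $l$ occur, and for even $N$ exactly the even ones. We have
\[
|\gamma|^2=\sum_js_j^2-\frac{l^2}N\ge\frac{l(N-l)}N,
\]
with equality when all $s_j\in\{0,1\}$. Neutral excitations with $l=0$ have energy at least $1$. For even $N\ge4$ the minimum is at $l=2$ and gives $\Delta=(N-2)/N$. For $N=3$ it gives $\Delta=1/3$. This proves Theorem \ref{sharp}(i).

For $N=4$ the real and imaginary parts of the fields form a fixed point with $8$ Majorana channels, with parity $(-1)^Q$ and $S=0$. All non-zero vectors of $\Gamma=\Z^4\cup(\Z+\frac12)^4$ have length at least $1$, and the neutral vector $\frac12(1,1,-1,-1)$ has length $1$. So $\Delta=1/2$, as claimed in Theorem \ref{majorana}. This is the fixed point of Maldacena and Ludwig \cite{ml}.

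\end{document}
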